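# Fabry–Pérot bands of high-contrast periodic chains: uniform approximation, complete splitting and sharp bandwidths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Li, Liu and Shao determined the Bloch wavenumbers of a periodic chain of $N$ resonators with contrast $\delta$ up to $O(\delta)$, at fixed reference frequency, quasimomentum and geometry. We give an explicit Hermitian Jacobi matrix that determines them up to $O(\delta^{3/2})$, and by iteration to every order. The constants are explicit and independent of frequency, quasimomentum and $N$. The error bound is relative, so it remains informative at band crossings. For every $N$ we also obtain the order-$\delta$ coefficient of every branch, the eigenmodes, and the leading asymptotics of every bandwidth. Finally, for incommensurate layers we show that the density of the spectrum is asymptotic to an explicit constant times $\delta^N\log^{2N-1}(1/\delta)$.

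## 1. Setting and known results

We use the model of [1]. A period contains $N\ge1$ resonators with lengths $\ell_i>0$ and indices $r_i>0$. Resonator $i$ is followed by a spacing of length $s_i>0$. The field solves $u''+r_i^2k^2u=0$ in resonator $i$ and $u''+k^2u=0$ in the spacings. At each interface $u$ is continuous, and its derivative on the resonator side is $\delta$ times its derivative on the spacing side. We call $k$ a *Bloch wavenumber* at phase $\chi\in\mathbb R$ if translation by one period multiplies some nonzero solution by $e^{i\chi}$.

Number the layers by $j\in\mathbb Z$, with optical lengths $\tau_{2i-1}=r_i\ell_i$ and $\tau_{2i}=s_i$. Let $\rho_j$ be the index of whichever of layers $j,j+1$ is a resonator. Put
$$
h=\sqrt\delta,\qquad \epsilon_j=\frac{(-1)^jh}{\sqrt{\rho_j}},\qquad \theta_j=\frac1{\rho_j\tau_j\tau_{j+1}} .
$$
The $\theta_j$ are the coupling coefficients of [1]. Sums and products over layers run over one period.

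Let $D(k)$ be the trace of the transfer matrix over one period. The Bloch wavenumbers are the zeros of
$$
\mathcal D(k)=\frac{(-\delta)^N}{r_1\cdots r_N}\bigl(D(k)-2\cos\chi\bigr),
$$
and they are real when $\delta>0$ [1, Theorem 3.1, Proposition 3.3]. The function $\mathcal D$ is entire and even in $k$, polynomial in $\delta$, and equal to $\prod_j\sin(\tau_jk)$ at $\delta=0$; see (6) below. For $\delta\ge0$, list its zeros with multiplicity as
$$
\cdots\le k_{-1}\le k_0\le0\le k_1\le k_2\le\cdots,\qquad k_{1-\nu}=-k_\nu .
$$
Let $e_\nu$ be the value of $k_\nu$ at $\delta=0$. These values fill the set $E=\bigcup_j(\pi/\tau_j)\mathbb Z$. For $\kappa\in E$, let $I=\{j\bmod 2N:\tau_j\kappa\in\pi\mathbb Z\}$ and $n=|I|$.

The best previous results known to me are the following.

* **Periodic chains.** The main theorem of Ammari, Li, Liu and Shao [1, Theorem 4.5] fixes $\kappa\in E$, $\chi$ and the geometry, and lets complex $\delta\to0$. Each positive eigenvalue $\lambda$ of their frequency-dependent capacitance matrix gives two wavenumbers $\kappa\pm\sqrt{\lambda\delta}+O(\delta)$. The rest of the $n$ nearby wavenumbers are $\kappa+O(\delta)$. Eigenmodes are found when $n=2N$. For $N=2$, the remaining branches and modes are computed under simplicity assumptions.
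* **Finite open chains.** Building on [3], the same authors [2] prove that the square-root branches are analytic in $\delta^{1/2}$ and compute their order-$\delta$ coefficient. Their main theorem leaves the other branches as $\kappa+O(\delta)$.
* **High frequencies.** Shmuel and Band [4] for two layers, and Lustig and Shmuel [5] for any number, express the density of the spectral gaps as a volume in a torus.

Section 7 of [1] leaves open, among others, four problems: eigenmodes for general $N$ and $I$, dispersion of the $O(\delta)$ branches, uniformity near changes of multiplicity, and control of the constants as $\kappa\to\infty$. Theorems 1–3 answer these four.

## 2. Results

For **any** real $\kappa$, write $\tau_j\kappa=m_j\pi+\phi_j$ with $m_j\in\mathbb Z$ and $-\pi/2<\phi_j\le\pi/2$. Put
$$
m=\sum_jm_j,\qquad t_j=\tan(\phi_j/2),\qquad \Delta_j=1-\epsilon_j^2t_jt_{j+1}.
$$
Define signs by $\sigma_1=1$ and $\sigma_{j+1}=(-1)^{m_j}\sigma_j$. Let $\mathcal X\cong\mathbb C^{2N}$ be the space of sequences with $\xi_{j+2N}=\omega\xi_j$, where $\omega=(-1)^me^{i\chi}$. Define the Hermitian Jacobi matrix $H=H(\kappa)$ on $\mathcal X$ by
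$$
(H\xi)_j=a_{j-1}\xi_{j-1}+a_j\xi_{j+1}
-\frac1{\tau_j}\Bigl(\sin\phi_j+\frac{\epsilon_{j-1}^2t_{j-1}}{\Delta_{j-1}}+\frac{\epsilon_j^2t_{j+1}}{\Delta_j}\Bigr)\xi_j,
\qquad a_j=\frac{\epsilon_j}{\Delta_j\sqrt{\tau_j\tau_{j+1}}}. \tag{1}
$$
Label its eigenvalues in increasing order as $\mu_\nu(\kappa)$, for $m-N<\nu\le m+N$. Set
$$
T=\max_j\tau_j,\qquad \beta=\max_j\sqrt{\delta\theta_j}.
$$

**Theorem 1 (uniform approximation).** Let $\delta\ge0$ and $T\beta\le1/40$. The following hold for all $N$, $\chi$, $\kappa$ and $\nu$.

**(a)** Put $z=k_\nu-\kappa$. If $T|z|\le1/12$, then $m-N<\nu\le m+N$ and
$$
|z-\mu_\nu(\kappa)|\le27\,T^2(\beta^2+z^2)\,|z|. \tag{2}
$$
Conversely, $T|\mu_\nu(\kappa)|\le1/16$ implies $T|z|\le1/12$.

**(b)** The iteration $\kappa_0=e_\nu$, $\kappa_{p+1}=\kappa_p+\mu_\nu(\kappa_p)$ is well defined, and
$$
|k_\nu-\kappa_p|\le3\beta\,(270\,T^2\beta^2)^p\qquad(p\ge0).
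$$
In particular, every Bloch wavenumber satisfies $|k_\nu-e_\nu-\mu_\nu(e_\nu)|\le810\,T^2\beta^3$.

**(c)** Suppose that $T|z|\le1/12$, $\delta>0$ and $k_\nu\ne0$. Every eigenmode at $k_\nu$ is given by the explicit formula (9) in terms of an amplitude vector $\xi\in\mathcal X$. For every $\gamma>0$,
$$
\bigl\|\mathbf 1_{\{|H-z|\ge\gamma\}}\xi\bigr\|\le14\,T^2(\beta^2+z^2)\Bigl(1+\frac{|z|}\gamma\Bigr)\|\xi\|. \tag{3}
$$

Both terms in (2) are necessary. By comparison, the approximation of [1] can have error of order $\delta^{1/2}$ when the supremum over $\kappa\in E$ is taken. We prove both facts at the end of Section 4.

Now fix $\kappa\in E$, and let $\mathcal X_I\subset\mathcal X$ consist of the sequences vanishing off $I$. Define Hermitian operators $J$ and $B$ on $\mathcal X_I$ by
$$
\langle Jv,v\rangle=2\sum_j(-1)^j\sqrt{\theta_j}\,\operatorname{Re}(\bar v_jv_{j+1}),
$$
$$
\langle Bv,v\rangle=\sum_{l\notin I}\frac{\tau_l}{\sin\phi_l}\Bigl[\cos\phi_l\bigl(\theta_{l-1}|v_{l-1}|^2+\theta_l|v_{l+1}|^2\bigr)-2\sqrt{\theta_{l-1}\theta_l}\,\operatorname{Re}(\bar v_{l-1}v_{l+1})\Bigr].
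$$
The operator $J$ exchanges odd and even sites. The odd block of $J^2$ is the symmetrized capacitance matrix in the proof of [1, Lemma 4.3], restricted to $I$. So the nonzero eigenvalues of $J$ are the numbers $\pm\sqrt\lambda$ above.

For each eigenvalue $c$ of $J$, compress $B$ to $\ker(J-c)$ and list the eigenvalues $b$ of the compression with multiplicity. This gives $n$ *pairs* $(c,b)$.

**Theorem 2 (complete splitting).** Fix the geometry, $\kappa\in E$ and $\chi$.

**(a)** The $n$ wavenumbers with $e_\nu=\kappa$ extend holomorphically to complex $h$ near $0$, and
$$
k_\nu=\kappa+c_\nu\delta^{1/2}+b_\nu\delta+O(|\delta|^{3/2}),
$$
where $(c_\nu,b_\nu)$ runs through the $n$ pairs. If $c_\nu=0$ and the pair occurs once, then $k_\nu$ is holomorphic in $\delta$, so the remainder is $O(|\delta|^2)$.

**(b)** If $n=2N$, $\delta>0$ and $T\beta\le1/40$, then
$$
|k_\nu-\kappa-c_\nu h|\le360\,T^2\beta^2\,|c_\nu h|.
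$$

**(c)** Suppose that $\kappa\ne0$ and that $(c_\nu,b_\nu)$ occurs once, with unit eigenvector $v$. As $h\downarrow0$, the suitably normalized amplitude vector differs by $O(h)$ from a unit eigenvector of $H$ for $\mu_\nu$. The difference is $O(h^2)$ if $c_\nu$ is zero or a simple eigenvalue of $J$. In particular, at optical distance $y$ from the left end of layer $j$,
$$
u=\begin{cases}h\,\sigma_jv_j(r_i\tau_j)^{-1/2}\cos\kappa y+O(h^2),&j=2i-1,\\ \sigma_jv_j\tau_j^{-1/2}\sin\kappa y+O(h),&j=2i.\end{cases}
$$

For $c_\nu\ne0$, part (a) is the periodic counterpart of the expansion in [2]. For $c_\nu=0$, it determines the branches left open in [1]. Part (b) proves the faster convergence observed numerically in [1, Figure 3].

The dependence on $\chi$ usually first appears far beyond order $\delta$. The next theorem finds it with no nondegeneracy assumption.

Fix $\nu$ with $e_\nu=\kappa$, and let $\nu'$ range over the other $n-1$ such indices. Let $\zeta_\nu(h)$ and $\zeta_{\nu'}(h)$ be the branches at $\chi=\pi/2$. They are distinct (Section 6), so
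$$
\zeta_\nu-\zeta_{\nu'}=C_{\nu'}h^{q_{\nu'}}+O(h^{q_{\nu'}+1}),\qquad C_{\nu'}\ne0,\quad q_{\nu'}\ge1.
$$
Define
$$
p=2N-\sum_{\nu'}q_{\nu'},\qquad
A=\frac{2(-1)^{N+m}}{r_1\cdots r_N\prod_{j\in I}\tau_j\prod_{j\notin I}\sin\phi_j\prod_{\nu'}C_{\nu'}},\qquad
Q(y)=\frac yA\prod_{\nu':\,q_{\nu'}=p}\Bigl(1+\frac y{C_{\nu'}}\Bigr).
$$

**Theorem 3 (dispersion of every band).** We have $p\ge q_{\nu'}$ for all $\nu'$. The polynomial $Q$ maps a unique interval containing $0$ monotonically onto $[-1,1]$. With $Q^{-1}$ the inverse on that interval,
$$
k_\nu(\chi)=\zeta_\nu(h)+\delta^{p/2}\bigl(Q^{-1}(\cos\chi)+o(1)\bigr)\qquad(\delta\downarrow0),
$$
uniformly in $\chi$. Thus the bandwidth is asymptotic to $|Q^{-1}(1)-Q^{-1}(-1)|\,\delta^{p/2}$. If all $q_{\nu'}<p$, the bracket equals $A\cos\chi+O(h)$.

If $n<2N$ and $c_\nu$ has multiplicity $d$ in $J$, then
$$
2\le p\le2N+2-n-d.
$$
Equality holds on the right exactly when the pair $(c_\nu,b_\nu)$ occurs once at $\chi=\pi/2$. In that case $C_{\nu'}=c_\nu-c_{\nu'}$ when this is nonzero, and $C_{\nu'}=b_\nu-b_{\nu'}$ otherwise.

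If $\tau_1,\dots,\tau_{2N}$ are rationally independent, every nonzero $\kappa\in E$ has $n=1$ and $p=2N$. The spectrum in any fixed compact subset of $(0,\infty)$ then has measure $O(\delta^N)$. Averaging over all frequencies gives a different order.

**Theorem 4 (density of the spectrum).** Let $\tau_1,\dots,\tau_{2N}$ be rationally independent, and let $0<\delta<\min_ir_i$. With $P_s$ denoting the Legendre function,
$$
\mathcal P(\delta):=\lim_{K\to\infty}\frac{|\{k\in[0,K]:|D(k)|\le2\}|}K
=\frac1{2\pi}\int_{\mathbb R}\prod_{l=1}^NP_{-1/2+i\lambda}\Bigl(\frac{r_l}{2\delta}+\frac\delta{2r_l}\Bigr)^2\frac{d\lambda}{\lambda^2+1/4}.
$$
As $\delta\downarrow0$,
$$
\mathcal P(\delta)\sim\Bigl(\frac2\pi\Bigr)^{2N+1}\int_{\mathbb R}\Bigl(\frac{\sin x}x\Bigr)^{2N}dx\;\cdot\;\frac{\delta^N\log^{2N-1}(1/\delta)}{r_1\cdots r_N}.
$$

**Methods and credit.** Reductions of one-dimensional interface problems to Jacobi matrices are classical; see [6]. Ours uses the T-equivalent circuit of a transmission line, which has no pole at the layer resonance. Counting eigenvalues by matrix inertia goes back to Wittrick and Williams [7]. We use Rellich's theorem that a real-analytic Hermitian matrix family has real-analytic eigenvalues and orthonormal eigenvectors [8, §II.6]. Theorem 4 combines the torus argument of [4, 5] with hyperbolic averaging of random transfer matrices, an idea going back to [9].

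## 3. An exact reduction without poles

Let $\delta>0$ and $k\ne0$. On layer $j$ use the optical coordinate $y\in[0,\tau_j]$, so that $u_{yy}+k^2u=0$. Set
$$
(f,g)=\frac{\sqrt{r_i}}h\Bigl(u,\frac{u_y}k\Bigr)\ \text{ in resonator }i,\qquad (f,g)=\Bigl(\frac{u_y}k,-u\Bigr)\ \text{ in a spacing}. \tag{4}
$$
Within a layer, $(f,g)^\top$ propagates by the rotation $R(ky)$. Across the interface from layer $j$ to layer $j+1$, the transmission conditions multiply it by $\Gamma_j$. Here
$$
R(x)=\begin{pmatrix}\cos x&\sin x\\-\sin x&\cos x\end{pmatrix},\qquad
\Gamma_j=\begin{pmatrix}0&-1/\epsilon_j\\ \epsilon_j&0\end{pmatrix}. \tag{5}
$$
Therefore
$$
D(k)=\operatorname{tr}\bigl[\Gamma_{2N}R(\tau_{2N}k)\cdots\Gamma_1R(\tau_1k)\bigr],\qquad \prod_j\epsilon_j=\frac{(-\delta)^N}{r_1\cdots r_N}. \tag{6}
$$
Each $\epsilon_j\Gamma_j$ is affine in $\delta$. This shows that $\mathcal D$ is polynomial in $\delta$ and gives its value at $\delta=0$. Conjugation by $\operatorname{diag}(1,-1)$ shows that $D$ is even.

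For the rest of this section and in Section 4, rescale lengths so that $T=1$, and assume $\beta\le1/40$. Let $z$ be real with $|z|<1/11$. Put $k=\kappa+z$ and $\vartheta_j=\phi_j+\tau_jz$. In these two sections $t_j$ means $\tan(\vartheta_j/2)$, and $\Delta_j$ is formed from these values. Then
$$
|t_j|\le\tan(\pi/4+1/22)<1.1,\qquad \epsilon_j^2\le\beta^2\tau_j\tau_{j+1},\qquad \Delta_j\ge1-1.21\beta^2>0 .
$$
Define
$$
K_j=\frac1{\Delta_j}\begin{pmatrix}\epsilon_j^2t_{j+1}&-\epsilon_j\\-\epsilon_j&\epsilon_j^2t_j\end{pmatrix}
=-\begin{pmatrix}t_j&1/\epsilon_j\\1/\epsilon_j&t_{j+1}\end{pmatrix}^{-1}.
$$
The first expression also makes sense at $\delta=0$. The second gives the $z$-derivative
$$
K_j'=K_j\operatorname{diag}(t_j',t_{j+1}')K_j\ge0. \tag{7}
$$
For a sequence $X$, define $g_j^\pm$ and $F(z)X$ by
$$
\binom{g_j^+}{-g_{j+1}^-}=K_j\binom{X_j}{X_{j+1}},\qquad (FX)_j=\sin\vartheta_j\,X_j+g_j^+-g_j^-. \tag{8}
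$$
On $\mathcal X$, the matrix $F(z)$ is Hermitian: it is $\operatorname{diag}(\sin\vartheta_j)$ plus the sum of the blocks $K_j$. With $\tau=\operatorname{diag}(\tau_j)$, put
$$
G(z)=-\tau^{-1/2}F(z)\tau^{-1/2}.
$$
Comparison with (1) gives $G(0)=H(\kappa)$.

**Lemma 5.** For $\delta>0$ and $k\ne0$, the eigenmodes at $k$ correspond linearly and bijectively to the nonzero vectors $\xi\in\ker G(z)$. With $X=\tau^{-1/2}\xi$, the mode on layer $j$ is given by (4) and
$$
\binom fg(y)=\sigma_jR(ky)\binom{X_j-t_jg_j^-}{g_j^-},\qquad g_j^-=\frac{\epsilon_{j-1}X_{j-1}-\epsilon_{j-1}^2t_{j-1}X_j}{\Delta_{j-1}}. \tag{9}
$$
Moreover, including when $k=0$ or $\delta=0$,
$$
\Bigl(\prod_j\Delta_j\Bigr)\det F(z)=(-1)^m\mathcal D(\kappa+z). \tag{10}
$$

*Proof.* Take a solution on the whole line. Let $(f_j^-,g_j^-)$ be $\sigma_j(f,g)$ at the left end of layer $j$, and let $(f_j^+,g_j^+)$ be $\sigma_{j+1}(f,g)$ at its right end. These two vectors are related by
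$$
R(\vartheta_j)=\begin{pmatrix}1&t_j\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\sin\vartheta_j&1\end{pmatrix}\begin{pmatrix}1&t_j\\0&1\end{pmatrix}.
$$
Equivalently, there is a number $X_j$ with
$$
f_j^\pm=X_j\pm t_jg_j^\pm,\qquad g_j^+=g_j^--\sin\vartheta_j\,X_j .
$$
The interface conditions read $g_{j+1}^-=\epsilon_jf_j^+$ and $g_j^+=-\epsilon_jf_{j+1}^-$. Eliminating $f^\pm$ turns them into
$$
\binom{X_j}{X_{j+1}}=-\begin{pmatrix}t_j&1/\epsilon_j\\1/\epsilon_j&t_{j+1}\end{pmatrix}\binom{g_j^+}{-g_{j+1}^-},
$$
which is the first relation in (8).

All steps are reversible. Hence solutions on the line correspond bijectively to sequences on $\mathbb Z$ with $FX=0$, and (9) is the inverse map. Translation by a period corresponds to $(-1)^m$ times the shift by $2N$. This proves the first assertion. It also shows that the monodromy $\mathcal M$ of the recurrence $FX=0$ has trace $(-1)^mD(k)$.

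The off-diagonal coefficients of $F$ are $-\epsilon_j/\Delta_j$. The Floquet determinant formula for a periodic three-term recurrence [10, Chapter 7] therefore reads
$$
\det F=\prod_j(\epsilon_j/\Delta_j)\,\bigl(\operatorname{tr}\mathcal M-\omega-\omega^{-1}\bigr).
$$
Together with (6), this gives (10). The cases $k=0$ and $\delta=0$ follow by continuity. ∎

**Lemma 6.** If $\det F(z)\ne0$, then
$$
\max\{\nu:k_\nu<\kappa+z\}=m-N+n_+(F(z)), \tag{11}
$$
where $n_+$ counts positive eigenvalues.

*Proof.* Suppose that $F(z_*)X=0$ with $X\ne0$. By (8), $|g_j^+|^2+|g_j^-|^2\ge\frac12\sin^2\vartheta_j\,|X_j|^2$. Hence (7) gives
$$
\langle F'X,X\rangle=\sum_j\tau_j\Bigl[\cos\vartheta_j|X_j|^2+\frac{|g_j^+|^2+|g_j^-|^2}{2\cos^2(\vartheta_j/2)}\Bigr]\ge\sum_j\tau_j\cos^2(\vartheta_j/2)|X_j|^2>0 .
$$
Every analytic eigenvalue of $F$ that vanishes at $z_*$ thus has positive derivative there. So $n_+(F)$ increases across $z_*$ by exactly the order of the zero of $\det F$. By (10), the difference of the two sides of (11) is independent of $z$.

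This difference is also locally constant in the contrast. To see this, choose $z$ with $k\ne0$ and $\det F(z)\ne0$. Then $n_+(F(z))$ is locally constant in $\delta$. The left side of (11) is $\operatorname{sgn}k$ times half the number of zeros of $\mathcal D$ in the disc of radius $|k|$ about $0$. There are no zeros on the boundary circle, so this number is locally constant by Rouché's theorem.

It remains to check (11) at $\delta=0$, where $F=\operatorname{diag}(\sin\vartheta_j)$. Since $|\vartheta_j|<\pi$, the left side equals
$$
N+\sum_j\lfloor\tau_jk/\pi\rfloor=N+\sum_j\bigl(m_j-1+\mathbf 1_{\vartheta_j>0}\bigr)=m-N+n_+(F).\qquad∎
$$

## 4. Proof of Theorem 1

**Step 1: the interface terms.** Write
$$
G(z)=-\operatorname{diag}(\sin\vartheta_j/\tau_j)-V(z).
$$
Here $V$ is the sum of the blocks $\widehat K_j$, obtained by multiplying $K_j$ on both sides by $\operatorname{diag}(\tau_j,\tau_{j+1})^{-1/2}$. We have
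$$
\|\widehat K_j\|\le\frac{\beta+1.1\beta^2}{1-1.21\beta^2}\le1.03\beta .
$$
By (7), $\widehat K_j'=\widehat K_j\operatorname{diag}(\tau_jt_j',\tau_{j+1}t_{j+1}')\widehat K_j$, where $\tau_jt_j'=\tau_j^2(1+t_j^2)/2\le1.11$. Each site belongs to two blocks, so
$$
\|V(z)\|\le2.1\beta,\qquad 0\le V'(z)\le3\beta^2. \tag{12}
$$

**Step 2: comparison with a function of $H$.** Put $S=\operatorname{diag}(\sin\phi_j)$ and $\Sigma=\tau^{-1}S$, so that $H=-\Sigma-V(0)$. Integrating $G'$ gives
$$
G(z)=H-z-zW_1+zW_2, \tag{13}
$$
where
$$
W_1=\int_0^1V'(sz)\,ds,\qquad W_2=\operatorname{diag}\int_0^1\bigl(1-\cos(\phi_j+s\tau_jz)\bigr)ds .
$$
For $|\phi|\le\pi/2$ we have $1-\cos(\phi+x)\le4\sin^2(\phi/2)+x^2\le2\sin^2\phi+x^2$. Thus
$$
0\le W_1\le3\beta^2,\qquad0\le W_2\le2S^2+z^2/3. \tag{14}
$$

Although $S$ is not small, it is controlled by $H$. Let $\psi(x)=\min(x^2,1)$. Split any vector as $\xi=\xi'+\xi''$, with $\xi'=\mathbf 1_{\{|H|\le1\}}\xi$. Since $\|S\|\le1$ and $\tau_j\le1$,
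$$
\|S\xi\|\le\|\Sigma\xi'\|+\|\xi''\|\le\|H\xi'\|+\|\xi''\|+2.1\beta\|\xi\| .
$$
Squaring gives $S^2\le3\psi(H)+13.23\beta^2$.

From now on let $|z|\le1/12$, and put $\eta=27\beta^2+z^2/3<0.02$. By (13) and (14),
$$
H-z-|z|\bigl(6\psi(H)+\eta\bigr)\le G(z)\le H-z+|z|\bigl(6\psi(H)+\eta\bigr).
$$
The function $\psi$ is 2-Lipschitz, so both maps $x\mapsto x\pm6|z|\psi(x)$ are nondecreasing. Label the eigenvalues of $G(z)$ in increasing order as $\Lambda_\nu(z)$, for $m-N<\nu\le m+N$. The min–max principle yields
$$
|\Lambda_\nu(z)-\mu_\nu+z|\le|z|\bigl(6\psi(\mu_\nu)+\eta\bigr). \tag{15}
$$

**Step 3: part (a).** Let $k_\nu=\kappa+z$ with $|z|\le1/12$. Apply (11) at points $z'<z<z''$ close to $z$. It gives
$$
n_+(F(z'))<\nu-m+N\le n_+(F(z'')).
$$
Hence $m-N<\nu\le m+N$ and $\Lambda_\nu(z')>0>\Lambda_\nu(z'')$. By continuity, $\Lambda_\nu(z)=0$.

Using $\psi(x)\le|x|$ in (15), we get $|\mu_\nu|\le1.02|z|+|\mu_\nu|/2$, so $|\mu_\nu|\le2.04|z|$. Using $\psi(x)\le x^2$ in (15) then gives
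$$
|z-\mu_\nu|\le|z|\bigl(25z^2+27\beta^2+z^2/3\bigr),
$$
which implies (2).

Conversely, if $|\mu_\nu|\le1/16$, then (15) gives $\Lambda_\nu(-1/12)>0>\Lambda_\nu(1/12)$. Applying (11) just inside these two endpoints gives $|k_\nu-\kappa|\le1/12$.

Since $27(\beta^2+z^2)<1/4$, estimate (2) also implies
$$
\tfrac34|z|\le|\mu_\nu|\le\tfrac54|z|. \tag{16}
$$

**Step 4: part (b).** Take $\kappa=e_\nu$. Part (a) at $\delta=0$ shows that $\nu$ is in the range of labels and that the corresponding eigenvalue of $-\Sigma$ is zero. By (12), $|\mu_\nu(e_\nu)|\le2.1\beta<1/16$. Part (a) and (16) now give $|k_\nu-e_\nu|\le3\beta$.

Whenever $|k_\nu-\kappa_p|\le3\beta<1/12$, part (a) shows that $\kappa_{p+1}$ is defined and that
$$
|k_\nu-\kappa_{p+1}|\le270\beta^2|k_\nu-\kappa_p|.
$$
Since $270\beta^2<1$, induction proves (b).

**Step 5: part (c).** By Lemma 5 we may take $G(z)\xi=0$ with $\|\xi\|=1$. Since $|\sin\vartheta_j-\sin\phi_j|\le\tau_j|z|$, estimate (12) gives
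$$
\|\Sigma\xi\|\le w:=2.1\beta+|z|.
$$
By (14), we can write $W_2=\Sigma M\Sigma+W_3$ with diagonal matrices $0\le M\le2$ and $0\le W_3\le z^2/3$. Insert this in (13), and replace the leftmost $\Sigma$ by $-(H-z)-(z+V(0))$. The result is
$$
(H-z)(\xi-zM\Sigma\xi)=z\bigl[(W_1-W_3)\xi+(z+V(0))M\Sigma\xi\bigr].
$$
Therefore
$$
\|\mathbf 1_{\{|H-z|\ge\gamma\}}\xi\|\le2|z|w+\frac{|z|}\gamma\bigl(3\beta^2+z^2/3+2w^2\bigr).
$$
Since $w^2\le5.41(\beta^2+z^2)$, this proves (3). ∎

**Sharpness of (2).** Take $N=1$ and $r_1=\tau_1=\tau_2=1$. Then $D(k)=2-(h+h^{-1})^2\sin^2k$. At $\kappa=0$ we have $\mu=\pm2h\sin(\chi/2)$, so $\mu=(1+\beta^2)\sin z$. Letting $\chi\to0$ shows that the term $\beta^2|z|$ is necessary. For $\delta=0$ and small $\kappa\ne0$ we have $\mu=\sin z$, so the term $|z|^3$ is also necessary.

**The remainder in [1] is not uniform in frequency.** Take $N=1$, $r_1=\tau_1=1$, $\tau_2=1/\sqrt2$ and $\chi=\pi/2$. Every nonzero $\kappa\in E$ has $n=1$, so [1] gives $k=\kappa+O(\delta)$. Fix a small $\delta>0$, and let $\kappa\in\pi\mathbb N$ tend to infinity along a sequence with $\phi_2\to0$. By (1), the eigenvalues of $H(\kappa)$ tend to $\pm\sqrt2\,\beta$. By (16), all Bloch wavenumbers are eventually at distance at least $\beta=2^{1/4}\delta^{1/2}$ from $\kappa$.

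## 5. Proof of Theorem 2

**Holomorphy.** We use Rellich's reality argument. By Weierstrass preparation, the $n$ zeros of $\mathcal D$ near $\kappa$ are given by convergent Puiseux series $\kappa+\sum_{l\ge1}x_lh^{l/s}$. For real $h$ of either sign, every determination is real, because $\delta=h^2\ge0$. Hence $x_l\varpi^l$ is real for every $2s$-th root of unity $\varpi$. This forces $x_l=0$ unless $s$ divides $l$, so the zeros are holomorphic in $h$.

Distinct real-analytic germs have a fixed order for small $h>0$. The ordered $k_\nu$ therefore coincide there with holomorphic germs. By Rellich's theorem, so do the $\mu_\nu$.

Theorem 1 gives $k_\nu-\kappa-\mu_\nu=O(h^3)$ for $h>0$, and hence for complex $h$. The $n$ indices with $e_\nu=\kappa$ are exactly those with $\mu_\nu=0$ at $h=0$. It remains to expand these $\mu_\nu$.

**Coefficients.** By (1), $H=-\Sigma+hH_1+h^2H_2+O(h^3)$, where $\Sigma=\operatorname{diag}(\sin\phi_j/\tau_j)$ and
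$$
(H_1\xi)_j=(-1)^j\bigl(\sqrt{\theta_j}\,\xi_{j+1}-\sqrt{\theta_{j-1}}\,\xi_{j-1}\bigr),\qquad
H_2=-\operatorname{diag}\bigl(\theta_{j-1}\tau_{j-1}t_{j-1}+\theta_j\tau_{j+1}t_{j+1}\bigr).
$$
Here $t_j=\tan(\phi_j/2)$ again. Let $\Pi$ be the orthogonal projection onto $\mathcal X_I=\ker\Sigma$. On $\mathcal X_I$ we have
$$
\Pi H_1=J,\qquad \Pi H_2+\Pi H_1\Sigma^{-1}(1-\Pi)H_1=B .
$$
The second identity follows from $1/\sin\phi-\tan(\phi/2)=\cot\phi$.

Take an analytic eigenvalue $ch+bh^2+\cdots$ with unit eigenvector $v+hv'+\cdots$. Order zero of the eigenvalue equation gives $v\in\mathcal X_I$. Order one gives
$$
Jv=cv,\qquad(1-\Pi)v'=\Sigma^{-1}(1-\Pi)H_1v .
$$
Applying $\Pi$ at order two gives $(J-c)\Pi v'+Bv=bv$. Projecting onto $\ker(J-c)$ shows that $v$ is an eigenvector of the compression of $B$, with eigenvalue $b$. The $n$ vectors $v$ form an orthonormal basis of $\mathcal X_I$, so all pairs occur with the correct multiplicities.

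If $(0,b_\nu)$ occurs once, then $k_\nu(-h)$ is a branch with the same pair, and so equals $k_\nu(h)$. This completes (a).

**Part (b).** If $n=2N$, all $\phi_j$ vanish and $H=hJ$ exactly. Combine (2), the bound $|z|\le3\beta$, and (16).

**Part (c).** All eigenvalues of $H$ other than $\mu_\nu$ are at distance at least a constant times $h^2$ from $z=k_\nu-\kappa$. If $c_\nu$ is simple, the distance is at least a constant times $h$. Also $z=O(h)$, and $z=O(h^2)$ if $c_\nu=0$. Estimate (3) now gives the stated errors. Thus $\xi=v+O(h)$ and $g_j^-=O(h)$. The formula for $u$ follows from (4) and (9). ∎

## 6. Proof of Theorem 3

Let $h>0$. We first record a standard fact:
$$
D'(k)\ne0\quad\text{whenever $k$ is real and }|D(k)|<2. \tag{17}
$$
Otherwise $D-2\cos\chi$ would have nonreal zeros near $k$ for a suitable real $\chi$. In particular, the zeros of $D$ are simple, so the branches $\zeta_\nu,\zeta_{\nu'}$ are distinct.

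The function $k_\nu(\chi)$ is continuous and satisfies $D(k_\nu(\chi))=2\cos\chi$. It is therefore injective, hence monotone, on $[0,\pi]$. So $D/2$ maps band $\nu$ monotonically onto $[-1,1]$.

Weierstrass preparation of $\mathcal D$ at $\chi=\pi/2$ gives, near $(k,h)=(\kappa,0)$,
$$
D(k)=(-1)^Nr_1\cdots r_N\,h^{-2N}\,U(k,h)\,(k-\zeta_\nu)\prod_{\nu'}(k-\zeta_{\nu'}). \tag{18}
$$
Here $U$ is holomorphic. The value of $\mathcal D$ at $\delta=0$ shows that
$$
U(\kappa,0)=(-1)^m\prod_{j\in I}\tau_j\prod_{j\notin I}\sin\phi_j .
$$

If $n=1$, then $p=2N$. If $n>1$, let $q=\max q_{\nu'}$ be attained at $\nu_*$. For $k$ between $\zeta_\nu$ and $\zeta_{\nu_*}$, we have $k-\zeta_\nu=O(h^q)$ and $k-\zeta_{\nu'}=O(h^{q_{\nu'}})$ for every $\nu'$. By (18), $D(k)=O(h^{q-p})$ on this interval. By Rolle's theorem the interval contains a critical point of $D$, and there $|D|\ge2$ by (17). Hence $p\ge q\ge1$.

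Substituting $k=\zeta_\nu+h^py$ in (18) now gives
$$
Q_h(y):=\tfrac12D(\zeta_\nu+h^py)=Q(y)+O(h),
$$
locally uniformly in $y$.

Put $y_h(\chi)=h^{-p}(k_\nu(\chi)-\zeta_\nu)$. Its range is an interval $\mathcal B_h\ni0$, which $Q_h$ maps monotonically onto $[-1,1]$. Choose $y_0>0$ with $|Q(\pm y_0)|>2$. Then $\mathcal B_h\subset[-y_0,y_0]$ for small $h$.

Any subsequential limit of $\mathcal B_h$ is an interval containing $0$ that $Q$ maps monotonically onto $[-1,1]$. The monotonicity is strict, because $Q$ is a nonconstant polynomial. The endpoints of such an interval must be the nearest points on either side of $0$ at which $|Q|=1$. So the interval is unique, and $\mathcal B_h$ converges to it.

Since $Q(y_h(\chi))=\cos\chi+O(h)$, compactness gives $y_h(\chi)\to Q^{-1}(\cos\chi)$ uniformly. If all $q_{\nu'}<p$, then $Q(y)=y/A$ and the error is $O(h)$.

Finally, let $n<2N$. By Theorem 2, exactly $n-d$ of the $q_{\nu'}$ equal $1$. The other $d-1$ are at least $2$, with equality exactly when $b_{\nu'}\ne b_\nu$. This proves the upper bound on $p$, its equality case, and the values of $C_{\nu'}$. For the lower bound, $d=1$ gives $p=2N-n+1\ge2$, while $d\ge2$ gives $p\ge q\ge2$. ∎

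## 7. Proof of Theorem 4

Write $\varphi_\lambda(d)=P_{-1/2+i\lambda}(\cosh d)$, and set $d(M)=2\log\|M\|$ for $M\in SL_2(\mathbb R)$. For real $\lambda$ we have $|\varphi_\lambda|\le1$. We use two classical identities: Mehler's integral [11, §7.4] and the product formula for spherical functions [12, Chapter IV]. They state
$$
\varphi_\lambda(d)=\frac1\pi\int_{-d}^d\frac{\cos\lambda s\;ds}{\sqrt{2(\cosh d-\cosh s)}}\qquad(d>0), \tag{19}
$$
$$
\frac1{2\pi}\int_0^{2\pi}\varphi_\lambda\bigl(d(MR(x)M')\bigr)\,dx=\varphi_\lambda(d(M))\,\varphi_\lambda(d(M')). \tag{20}
$$

**The exact formula.** Replace the angles $\tau_jk$ in (6) by independent uniform angles $x_j$. The trace becomes
$$
\operatorname{tr}(MR(x_1)),\qquad M=\Gamma_{2N}R(x_{2N})\cdots R(x_2)\Gamma_1 .
$$
This is a trigonometric polynomial that changes sign under $x_1\mapsto x_1+\pi$. It is therefore not identically $2$ or $-2$, and these two level sets have measure zero. By Weyl's equidistribution theorem, $\mathcal P(\delta)$ exists and equals the probability that $|\operatorname{tr}(MR(x_1))|\le2$.

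By the singular value decomposition, the trace is $2\cosh(d(M)/2)\cos(x_1+x_0)$, where $x_0$ depends only on $M$. Averaging over $x_1$ gives
$$
\mathcal P(\delta)=\mathbb E\Bigl[\frac2\pi\arcsin\frac1{\cosh(d(M)/2)}\Bigr].
$$

Let $w(\lambda)=\frac1{2\pi}(\lambda^2+\frac14)^{-1}$, so that $\int_{\mathbb R} w(\lambda)\cos\lambda s\,d\lambda=e^{-|s|/2}$. By (19),
$$
\int_{\mathbb R}\varphi_\lambda(d)\,w(\lambda)\,d\lambda=\frac1\pi\int_0^d\frac{\cosh(s/2)-\sinh(s/2)}{\sqrt{\cosh^2(d/2)-\cosh^2(s/2)}}\,ds=\frac2\pi\arcsin\frac1{\cosh(d/2)} .
$$
For the last step, substitute $\sinh(s/2)$ in the first term and $\cosh(s/2)$ in the second. The outer identity also holds at $d=0$.

By (5), $d_j:=d(\Gamma_j)=\log(\rho_j/\delta)$. Fubini's theorem and repeated use of (20) give
$$
\mathcal P(\delta)=\int_{\mathbb R}\prod_j\varphi_\lambda(d_j)\,w(\lambda)\,d\lambda .
$$
Each resonator has two interfaces, so this is the stated formula.

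**Asymptotics.** We have $2(\cosh d-\cosh s)=e^d(1-e^{s-d})(1-e^{-s-d})$. The function
$$
\bigl[(1-e^{s-d})(1-e^{-s-d})\bigr]^{-1/2}-1
$$
is bounded in $L^1(-d,d)$ uniformly for $d\ge1$. Indeed, it is even; for $s\ge0$ we have $(1-e^{-s-d})^{-1/2}=1+O(e^{-d})$; and $(1-e^{-x})^{-1/2}-1$ is integrable on $(0,\infty)$.

Put $L=\log(1/\delta)$, so that $d_j=L+O(1)$. Then (19) gives, uniformly in real $\lambda$,
$$
\varphi_\lambda(d_j)=\frac2\pi\sqrt{\frac\delta{\rho_j}}\Bigl(\frac{\sin\lambda L}\lambda+O(1)\Bigr).
$$
Multiply these $2N$ expressions and integrate against $w$. By dominated convergence, the leading term satisfies
$$
\int_{\mathbb R}\Bigl(\frac{\sin\lambda L}\lambda\Bigr)^{2N}w(\lambda)\,d\lambda\sim w(0)\,L^{2N-1}\int_{\mathbb R}\Bigl(\frac{\sin x}x\Bigr)^{2N}dx,\qquad w(0)=\frac2\pi .
$$
Every other term is bounded by a constant times $\int|\sin(\lambda L)/\lambda|^aw(\lambda)\,d\lambda$ for an integer $0\le a\le2N-1$. This integral is $O(1)$ for $a=0$, $O(\log L)$ for $a=1$, and $O(L^{a-1})$ for $a\ge2$. All of these are $o(L^{2N-1})$. Since $\prod_j\sqrt{\delta/\rho_j}=\delta^N/(r_1\cdots r_N)$, the theorem follows. ∎
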